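# The optimal depth bound for the probability of linear separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest possible probability that $n$ independent labelled observations in $\mathbb R^p$ are linearly separable, given a lower bound on the error probability of every linear classifier on each observation. The observations need not be Gaussian, identically distributed or in general position. The result sharpens the bounds of Kuchelmeister and of Hayakawa, Lyons and Oberhauser. Its finite form generalises both Wagner's bound on simplicial depth and Sarrabezolles' bound on colourful simplicial depth. For Gaussian features we also give an exact formula that allows both an intercept and a signal, a case left open by Kuchelmeister, and we find the limiting profile of the Candès–Sur phase transition.

## 1. Introduction

Given independent observations $(x_j,y_j)$ with $y_j=\pm1$, put $Z_j=y_jx_j$, or $Z_j=y_j(1,x_j)$ if there is an intercept. Let $p$ be the dimension of $Z_j$, and assume $n\ge p\ge1$. The probability of linear separability is
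$$S=\mathbb P\big(\exists\beta\ \forall j:\ \langle\beta,Z_j\rangle>0\big)=\mathbb P\big(0\notin\operatorname{conv}\{Z_1,\dots,Z_n\}\big).$$
The *Tukey depth* of $Z_j$ is $\inf_\beta\mathbb P(\langle\beta,Z_j\rangle\le0)$, the best error probability of a linear classifier.

### Previous results

For symmetric vectors in general position, $S=2^{1-n}\sum_{i<p}\binom{n-1}{i}$ (Wendel [17], Cover [6]). The following bounds are known without symmetry.

* Kuchelmeister [12] considers i.i.d. standard Gaussian features, with labels depending only on $\langle\beta^*,x\rangle$ and no intercept. With $\sigma=\mathbb P(y\langle\beta^*,x\rangle<0)$, he proves $S\le3e^{-t}$ whenever
$$\frac{2(p-1)}n+\Big(4+\frac1{\sqrt2}\Big)\sqrt{\frac tn}\le\sigma\le\frac12.\tag{1}$$
For sign-flip noise he proves $S\le2(1-\sigma)^n\sum_{i<p}\binom{n-1}i$.
* Chardon, Lerasle and Mourtada [5] prove $S\le e^{-t}$ in the Gaussian logit model when $n\ge C\max(e,|\beta^*|)(p+t)$, for an absolute constant $C$.
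* Hayakawa, Lyons and Oberhauser [9] prove $S<2^{-p}$ for i.i.d. vectors of depth $\alpha$ when $n\alpha\ge3p$.
* The strongest general bound I know is implicit in discrete geometry. Apply the optimal colourful fractional Helly theorem of Bulavka, Goodarzi and Tancer [3], which extends work of Kalai and Eckhoff, to halfspaces. It gives $S\le\mathbb P(N\le p)$, with $N$ as in Theorem 1 below. This already has the right first-order threshold $n\approx p/\alpha$, but it is not sharp.
* Two sharp results concern $n=p+1$. In the i.i.d. case, Wagner's bound on simplicial depth [16] gives $1-S\ge(p+1)\alpha^p-2p\alpha^{p+1}$. Sarrabezolles [14] proved a conjecture of Deza, Huang, Stephen and Terlaky [7]: if each of $p+1$ sets of $p+1$ points has $0$ in its convex hull, then so do at least $p^2+1$ transversals.

The other main theorem of [12] is an exact formula for $S$ in the same Gaussian model. It is a sum over index sets of expectations whose dimension grows with $n$. The case with both an intercept and a signal is left open there. Candès and Sur [4] located the asymptotic phase transition of $S$ in the Gaussian logit model.

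### New results

For $\boldsymbol\alpha\in[0,1]^n$, let $N$ be a sum of independent Bernoulli variables with means $\alpha_1,\dots,\alpha_n$. Put
$$\Psi(\boldsymbol\alpha)=\mathbb P(N\le p-1)+\binom{n-1}{p-1}\prod_{j=1}^n\alpha_j .$$

**Theorem 1.** *Let $Z_1,\dots,Z_n$ be independent random vectors in $\mathbb R^p$, where $Z_j$ has depth at least $\alpha_j$. Then*
$$S\le\Psi(\boldsymbol\alpha).$$
*Equality is attained for every $n\ge p$ and every $\boldsymbol\alpha\in[0,\frac12]^n$. If the $\alpha_j$ are equal, it is attained by i.i.d. vectors.*

Theorem 1 comes from a finite statement. A family of vectors in $\mathbb R^p$ is in *general position* if any $p$ of its members are linearly independent. All halfspaces below have $0$ on their boundary.

**Theorem 2.** *Let $X=X_1\sqcup\dots\sqcup X_n$ be a finite family of vectors in general position in $\mathbb R^p$, with $|X_j|=m_j\ge1$. Suppose every open halfspace contains at least $k_j$ members of $X_j$, where $k_j\ge0$ is an integer. Then the proportion of transversals $(x_1,\dots,x_n)\in\prod_jX_j$ whose convex hull misses $0$ is at most $\Psi(k_1/m_1,\dots,k_n/m_n)$.*

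The case $n=m_j=p+1$, $k_j=1$ is Sarrabezolles' bound $p^2+1$ in general position. The i.i.d. case $n=p+1$ of Theorem 1 is Wagner's bound. Wagner uses Gale duality and the generalised lower bound theorem for polytopes. That method concerns a single distribution, and we do not use it.

**Corollary 3.** *Suppose the $Z_j$ are independent and all have depth at least $\alpha\in[0,\frac12]$. Then*
$$S\le\sum_{i=0}^{p-1}\binom{n-1}{i}\alpha^i(1-\alpha)^{n-1-i},\tag{2}$$
*and for $t\ge0$,*
$$(n-1)\alpha\ge p-1+\sqrt{2(p-1)t}+t\quad\Longrightarrow\quad S\le e^{-t}.\tag{3}$$
*In Kuchelmeister's model, condition (1) with $t\ge1$ implies $S\le e^{-4t/\sigma}\le e^{-8t}$.*

For $t<1$ the earlier bound $3e^{-t}$ is trivial. If $\beta^*$ is a best linear classifier, as in the logit and probit models, one may take $\alpha=\sigma$. One may also take $\alpha=\sigma$ for sign-flip noise on any design, even a deterministic one. Then (2) is at most the sign-flip bound of [12], term by term.

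For Gaussian features we use the following setting.

**(G)** The $Z_j$ are i.i.d. copies of $(V,G)\in\mathbb R^d\times\mathbb R^q$, with $d\ge1$, $q\ge0$ and $n>p=d+q$. The vector $G$ is standard Gaussian and independent of $V$. Moreover $\mathbb E|V|^2<\infty$, and $\mathbb E|\det(V_1,\dots,V_d)|^{-\gamma}<\infty$ for some $\gamma>0$.

Suppose $x$ is standard Gaussian and $y$ depends on $x$ only through the vector $x'$ of its first few coordinates. Then (G) holds with $V=yx'$, or with $V=y(1,x')$ if there is an intercept. Indeed, the absolute determinant is distributed as a constant times a product of independent chi variables. The open case in [12] has $d=2$.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function, and let $\psi(u)=\int_0^\infty e^{\mathrm iuz}\phi(z)\,dz$. For $s,t\in\mathbb R^d$ put $w_{s,t}(V)=\psi(\langle s,V\rangle)e^{-\langle t,V\rangle^2/2}$ and
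$$a(s,t)=\mathbb E\,w_{s,t}(V),\qquad M(s,t)=\mathbb E\big[w_{s,t}(V)VV^{\mathsf T}\big],\qquad b(t)=\mathbb E\,\Phi(\langle t,V\rangle).$$

**Theorem 4.** *Under (G),*
$$S=1-\frac{2}{(2\pi)^d}\sum_{\substack{q<j\le n-d\\ j-q\text{ odd}}}\frac{n!}{j!\,(n-d-j)!}\int_{\mathbb R^{2d}}\det M(s,t)\,a(s,t)^j\,b(t)^{n-d-j}\,ds\,dt,$$
*and the integrals converge absolutely.*

The sum has fewer than $n$ terms, and the dimension of the integrals does not depend on $n$ or $q$.

**Theorem 5.** *Assume (G) with a fixed law of $V$ such that $\mathbb E|V|^4<\infty$ and $\mathbb P(\langle t,V\rangle<0)>0$ for all $t\ne0$. Let $g\sim\mathcal N(0,1)$ be independent of $V$, and let $t_*$ minimise $\mathbb E(g-\langle t,V\rangle)_+^2$. Put*
$$U=\langle t_*,V\rangle,\quad R=(g-U)_+,\quad h=\mathbb ER^2,\quad v=h(1-h)+\mathbb E[U^2R^2].$$
*Then, as $n\to\infty$, uniformly in $d\le p<n$,*
$$S=\Phi\Big(\frac{p-nh}{\sqrt{nv}}\Big)+o(1).$$

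Here $h$ is the Candès–Sur threshold, so Theorem 5 describes $S$ inside the critical window of their zero–one law.

## 2. Proof of Theorem 2

We construct many linearly independent functions supported on the transversals whose convex hull contains $0$. Counting by generic linear algebra is in the spirit of Kalai's method, as used in [3]. Proving nondegeneracy of a quadratic form by differentiation in characteristic two is an idea of Papadakis and Petrotou [13]. For topological proofs of colourful Carathéodory theorems, compare [2].

Rescale the members of $X$ to unit length. Opposite open halfspaces are disjoint, so $m_j\ge2k_j$.

### 2.1 A parity identity

Fix a vector $e$ such that $X\sqcup\{e\}$ is in general position. For a family $\xi$ of $p$ vectors, let $c(\xi)\in\mathbb F_2$ be $1$ if $e$ lies in the cone generated by $\xi$, and $0$ otherwise. The next lemma is standard; compare [7].

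**Lemma 6.** *If $|\rho|=p+1$ and $\rho\sqcup\{e\}$ is in general position, then*
$$\sum_{x\in\rho}c(\rho\setminus x)=\mathbf 1\{0\in\operatorname{conv}\rho\}\quad\text{in }\mathbb F_2.$$

*Proof.* The solutions $(a_x)$ of $\sum_{x\in\rho}a_xx=e$ form a line. Its direction is the linear dependence of $\rho$, which has no zero coordinate. Each point of the line has at most one zero coordinate. So the line meets the nonnegative orthant in an empty or nondegenerate interval, whose endpoints correspond to the $x$ with $c(\rho\setminus x)=1$.

If $0\in\operatorname{conv}\rho$, the dependence has constant sign and the interval is a ray. Otherwise the interval is empty or bounded. ∎

### 2.2 A quadratic form in characteristic two

Let $F$ be the field of rational functions over $\mathbb F_2$ in indeterminates $t_x$ ($x\in X$) and $s_{j,l}$ ($1\le j\le n$, $0\le l\le m_j-2k_j$). Every partial derivative vanishes on the subfield $E=\{z^2:z\in F\}$.

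For $x\in Y\subset X_j$, put $\pi_Y(x)=\prod_{y\in Y\setminus x}(t_x-t_y)$. For $P\in F[T]$ with $\deg P\le|Y|-1$, Lagrange interpolation gives
$$\sum_{x\in Y}\frac{P(t_x)}{\pi_Y(x)}=\text{the coefficient of }T^{|Y|-1}\text{ in }P.\tag{4}$$

Let $L_j=F^{X_j}$. Let $A_j\subset L_j$ be the $k_j$-dimensional space of functions $x\mapsto P(t_x)$ with $\deg P<k_j$. Restriction to any $k_j$ members of $X_j$ is an isomorphism $A_j\to F^{k_j}$.

Give $L_j$ the bilinear form
$$(f,g)=\sum_{x\in X_j}\lambda_xf(x)g(x),\qquad\lambda_x=\frac{1}{\pi_{X_j}(x)}\sum_{l=0}^{m_j-2k_j}s_{j,l}\,t_x^l.$$
It is nondegenerate because every $\lambda_x\neq0$. By (4), applied in degrees at most $m_j-2$, we have $A_j\subset A_j^\perp$.

**Lemma 7.** *Suppose $k_j\ge1$. If $g\in L_j$ and $(g,g)=0$, then $g\in A_j$.*

*Proof.* Write $m=m_j$, $k=k_j$ and $g(x)=P(t_x)$ with $r=\deg P\le m-1$. Suppose $r\ge k$. Differentiating $(g,g)=0$ with respect to $s_{j,l}$ gives
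$$\sum_{x\in X_j}\frac{t_x^lP(t_x)^2}{\pi_{X_j}(x)}=0\qquad(0\le l\le m-2k).$$
If $2r\le m-1$, the choice $l=m-1-2r$ contradicts (4).

Now suppose $2r\ge m$. Put $R_Y(P)=\sum_{x\in Y}P(t_x)^2/\pi_Y(x)$, so that $R_{X_j}(P)=0$. If $|Y|\ge2$, then $\sum_{x\in Y}1/\pi_Y(x)=0$ by (4). Hence, for $y\in Y$,
$$R_Y(P)=\sum_{x\in Y\setminus y}\frac{(P(t_x)-P(t_y))^2}{(t_x-t_y)\,\pi_{Y\setminus y}(x)}.$$
The numerators are squares, so
$$\frac{\partial}{\partial t_y}R_Y(P)=R_{Y\setminus y}(P_1),\qquad P_1(T)=\frac{P(T)-P(t_y)}{T-t_y}.$$
Apply this step $2r-m+1\le r$ times. We obtain $R_Y(Q)=0$, where $Q\ne0$ has degree $m-1-r$ and $|Y|=2(m-1-r)+1$. This contradicts (4) for $Q^2$. ∎

For a set $D\subset\{1,\dots,n\}$, view $L_D=\bigotimes_{j\in D}L_j$ as the space of functions on $\prod_{j\in D}X_j$, with the tensor product form. Put
$$A_D=\bigotimes_{j\in D}A_j,\qquad I_D=\sum_{j\in D}A_j\otimes L_{D\setminus j}.$$

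**Lemma 8.** *Suppose $k_j\ge1$ for all $j\in D$. If $g\in L_D$ and $(g,g)=0$, then $g\in I_D$.*

*Proof.* In characteristic two the map $g\mapsto(g,g)$ is additive. Since $A_j\subset A_j^\perp$, it vanishes on $I_D$.

Choose $X_j'\subset X_j$ of size $m_j-k_j$. The functions supported on $X_j'$ form a complement of $A_j$. After subtracting an element of $I_D$, we may therefore assume that $g$ is supported on $\prod_{j\in D}X_j'$.

By Lemma 7, the family $(\lambda_x)_{x\in X_j'}$ is linearly independent over $E$. The square-free monomials in all the indeterminates form an $E$-basis of $F$. For $x\in X_j$, the expansion of $\lambda_x$ in this basis involves only the indeterminates belonging to $j$. Different $j$ have disjoint sets of indeterminates. Hence the products $\prod_{j\in D}\lambda_{x_j}$, with $x_j\in X_j'$, are linearly independent over $E$.

The equation $(g,g)=0$ is an $E$-linear relation among these products. Its coefficients are the squared values of $g$, so $g=0$. ∎

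### 2.3 The use of depth

For $|D|=p$, let $c_D\in L_D$ be the function $(x_j)_{j\in D}\mapsto c(\{x_j:j\in D\})$. Products of functions are pointwise.

**Lemma 9.** *Suppose $|D|=p$ and $k_j\ge1$ for all $j\in D$. If $0\ne f\in A_D$, then $c_Df\notin I_D$.*

*Proof.* We construct a linear functional on $L_D$ that vanishes on $I_D$ and equals $1$ at $c_Df$. Simplicial chains have coefficients in $F$ and are graded by cardinality, so the empty set has degree $0$.

*Step 1: a fine sphere.* For $j\in D$, the $k_j$-th largest of the numbers $\langle x,v\rangle$, $x\in X_j$, is a positive continuous function of the unit vector $v$. So there is $\varepsilon\in(0,1)$ such that, for every unit vector $v$, the set
$$Y(v)=\Big\{x\in\bigcup_{j\in D}X_j:\langle x,v\rangle>\varepsilon\Big\}$$
contains at least $k_j$ members of $X_j$ for each $j\in D$.

Let $\mathcal T$ be the boundary complex of a simplicial polytope inscribed in the unit sphere, with $0$ in its interior and all proper faces of diameter less than $\varepsilon$. Choose its vertices in general position together with $X$ and $e$. The convex hull of a sufficiently dense generic finite subset of the sphere will do.

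For a nonempty face $\tau$, put $Y(\tau)=\bigcup_{v\in\tau}Y(v)$. Then $\tau\cup Y(\tau)$ lies in the open halfspace $\langle\cdot,v_0\rangle>0$ for any $v_0\in\tau$.

Let $z$ be the sum of the facets of $\mathcal T$. It is a cycle. Extending $c$ linearly, we have $c(z)=1$, because the ray through $e$ meets exactly one facet.

*Step 2: an auxiliary complex.* Let $\mathcal K$ be the tensor product, over $j\in D$, of the two-term complexes $L_j^*\to A_j^*$. These sit in degrees $1$ and $0$, and the differential is restriction. Write $[x]\in L_j^*$ for evaluation at $x$.

Let $\mathcal K(\tau)$ be the subcomplex obtained by replacing each $L_j^*$ by the span of the $[x]$ with $x\in Y(\tau)\cap X_j$. Each of these spans maps onto $A_j^*$. By the Künneth formula, $\mathcal K(\tau)$ has no homology in degrees below $p$.

Define a linear map $\theta$ from $\mathcal K$ to simplicial chains as follows. Take a pure tensor with factors $[x_j]$ for $j\in J\subset D$, and factors in $A_j^*$ for $j\in D\setminus J$. It restricts to a functional $\ell$ on $A_D$. Send it to $\ell(f)\,\{x_j:j\in J\}$.

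Replacing a factor $[x_j]$ by its restriction to $A_j$ deletes the vertex $x_j$ and leaves $\ell$ unchanged. So $\theta$ is a chain map. It sends $\mathcal K(\tau)$ to chains on $Y(\tau)$.

*Step 3: the functional.* Define a chain map $\eta$ from the chains of $\mathcal T$ to $\mathcal K$ by induction. Choose $\eta(\varnothing)\in\mathcal K_0=A_D^*$ with value $1$ at $f$. For a nonempty face $\tau$, the element $\eta(\partial\tau)$ is a cycle of $\mathcal K(\tau)$ of degree $|\tau|-1<p$. Choose $\eta(\tau)\in\mathcal K(\tau)$ with this boundary.

Put $u=\eta(z)\in\mathcal K_p=L_D^*$. The components of $\partial u$ are the restrictions of $u$ to the spaces $A_j\otimes L_{D\setminus j}$. Since $\partial u=0$, the functional $u$ vanishes on $I_D$. By the definition of $\theta$,
$$u(c_Df)=c(\theta u).$$

*Step 4: its value.* We have $\theta\eta(\varnothing)=\varnothing$. Put $H(\varnothing)=0$. For nonempty faces $\tau$, inductively choose a chain $H(\tau)$ on the vertex set $\tau\cup Y(\tau)$ such that
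$$\partial H(\tau)=\theta\eta(\tau)+\tau+H(\partial\tau).$$
This is possible because the right side is a cycle by induction, and the augmented chain complex of a nonempty simplex is exact.

Summing over the facets gives $\theta u+z=\partial H(z)$. The chain $H(z)$ is a combination of $(p+1)$-sets, each lying in an open halfspace. Lemma 6 gives $c(\partial H(z))=0$. Hence $u(c_Df)=c(z)=1$. ∎

Choose decompositions
$$L_j=L_j^0\oplus L_j^1\oplus L_j^2,\qquad L_j^0=A_j,\qquad L_j^0\oplus L_j^1=A_j^\perp.$$
The three summands have dimensions $k_j$, $m_j-2k_j$ and $k_j$.

**Lemma 10.** *For $D$ as in Lemma 9, the map sending $f\in A_D$ to the component of $c_Df$ in $\bigotimes_{j\in D}L_j^2$ is an isomorphism onto that space.*

*Proof.* Let $f\ne0$. Since $c_D^2=c_D$, Lemmas 8 and 9 give
$$(c_Df,f)=(c_Df,c_Df)\ne0.$$
Every other component of $c_Df$ has a factor in some $A_j^\perp$, and so is orthogonal to $f$. Thus the map is injective. Both spaces have dimension $\prod_{j\in D}k_j$. ∎

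### 2.4 Counting

Let $\Omega\subset\prod_jX_j$ be the set of transversals whose convex hull contains $0$. The space of all $F$-valued functions on $\prod_jX_j$ is the direct sum of the spaces $L^w=\bigotimes_jL_j^{w_j}$, over the words $w\in\{0,1,2\}^n$.

Define the *height* of $w$ to be the triple
$$\big(\#\{j:w_j\ne0\},\ \ \mathbf 1\{w_n=0\},\ \ \#\{j:w_j=2\}\big),$$
and order heights lexicographically. Call $w$ *admissible* if there are a $p$-set $D$ on which $w=2$ and an index $i\notin D$ such that $w_i\ne0$ or $i=n$.

**Claim.** *If $w$ is admissible and $0\neq g\in L^w$, then some function supported on $\Omega$ equals $g$ plus components of strictly smaller height.*

Take $D$ and $i$ as in the definition. Since $L^w\ne0$, we have $k_j\ge1$ for $j\in D$. By Lemma 10 there is
$$f\in A_D\otimes\bigotimes_{j\notin D}L_j^{w_j}$$
such that the $L^w$-component of $c_Df$ is $g$. By Lemma 6, the function
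$$c_Df+\sum_{l\in D}c_{(D\cup i)\setminus l}\,f\tag{5}$$
vanishes unless $0\in\operatorname{conv}\{x_j:j\in D\cup i\}$. It is therefore supported on $\Omega$.

Consider a word $w'\ne w$ occurring in $c_Df$. It agrees with $w$ outside $D$. So it has either fewer nonzero letters, or the same zero positions and fewer twos. Its height is smaller.

Consider a word $w'$ occurring in the $l$-th term of the sum in (5). It agrees with $w$ outside $D\cup i$. Also $w'_l=0$, because $c_{(D\cup i)\setminus l}$ does not depend on $x_l$. Thus $w'$ has at most $p$ nonzero letters on $D\cup i$.

* If $w_i\ne0$, then $w'$ has fewer nonzero letters than $w$.
* If $w_i=0$, then $i=n$. Either $w'$ has fewer nonzero letters than $w$, or it has equally many and $w'_n\ne0$.

In each case the height is smaller, which proves the claim.

Let $g$ run through a basis of $L^w$ for every admissible $w$. The resulting functions are linearly independent, as one sees from the terms of largest height in a linear relation. Therefore
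$$|\Omega|\ge\sum_{w\text{ admissible}}\dim L^w.$$

Take $\alpha_j=k_j/m_j$. The words with at least $p$ twos have total dimension $\mathbb P(N\ge p)\prod_jm_j$. Such a word fails to be admissible exactly when it has $p$ twos, one of them in position $n$, and zeros elsewhere. There are $\binom{n-1}{p-1}$ of these, each of dimension $\prod_jk_j$. Hence
$$\frac{|\Omega|}{\prod_jm_j}\ge\mathbb P(N\ge p)-\binom{n-1}{p-1}\prod_j\alpha_j=1-\Psi(\boldsymbol\alpha).$$
This proves Theorem 2. ∎

## 3. Proofs of Theorem 1 and Corollary 3

**Absolutely continuous laws.** Let $X_j$ consist of $m$ independent copies of $Z_j$, independently over $j$. The resulting family is almost surely in general position.

Fix $\varepsilon>0$. By the Vapnik–Chervonenkis uniform law of large numbers, with probability tending to one as $m\to\infty$, every open halfspace contains at least $k_j=\lfloor m(\alpha_j-\varepsilon)_+\rfloor$ members of $X_j$ for every $j$. The expected proportion of separable transversals is $S$. Theorem 2 therefore gives
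$$S\le\Psi(k_1/m,\dots,k_n/m)+o(1).$$
Let $m\to\infty$ and then $\varepsilon\to0$.

**Laws with no atom at $0$.** Put $Z_j^\varepsilon=(I+\varepsilon\Gamma_j)Z_j$, where the $\Gamma_j$ are standard Gaussian $p\times p$ matrices, independent of each other and of the data. Each $Z_j^\varepsilon$ is absolutely continuous. Its depth is at least $\alpha_j$: condition on $\Gamma_j$ and use
$$\langle\beta,Z_j^\varepsilon\rangle=\langle(I+\varepsilon\Gamma_j)^{\mathsf T}\beta,Z_j\rangle.$$
Separability is an open condition, so Fatou's lemma gives $S\le\Psi(\boldsymbol\alpha)$ as $\varepsilon\to0$.

**General laws.** Let $a_j=\mathbb P(Z_j=0)$. If some $a_j=1$, then $S=0$. Otherwise put
$$b_j=\min(a_j,\alpha_j),\qquad\alpha_j'=\frac{\alpha_j-b_j}{1-b_j}.$$
Conditioned on being nonzero, $Z_j$ has depth at least $\alpha_j'$. Hence
$$S\le\Psi(\boldsymbol\alpha')\prod_j(1-a_j)\le\Psi(\boldsymbol\alpha')\prod_j(1-b_j)\le\Psi(\boldsymbol\alpha).$$
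The last step holds because $\alpha_j=b_j\cdot1+(1-b_j)\alpha_j'$, and $\Psi$ is nonnegative on $[0,1]^n$ and affine in each variable.

**Equality.** Let $Z_j$ be standard Gaussian with probability $2\alpha_j$, and equal to a fixed unit vector otherwise. Its depth is $\alpha_j$. Let $B_r$ denote a $\operatorname{Bin}(r,\frac12)$ variable, and condition on exactly $r$ of the vectors being Gaussian.

If $r<n$, rotation invariance and Wendel's formula for $r+1$ vectors show that the separability probability is $\mathbb P(B_r\le p-1)$. If $r=n$, it is
$$\mathbb P(B_{n-1}\le p-1)=\mathbb P(B_n\le p-1)+2^{-n}\binom{n-1}{p-1}.$$
The mixture of the laws of $B_r$ over the random $r$ is the law of $N$, and $\mathbb P(r=n)=\prod_j2\alpha_j$. So $S=\Psi(\boldsymbol\alpha)$. This proves Theorem 1. ∎

**Proof of Corollary 3.** The right side of (2) is
$$\mathbb P(\operatorname{Bin}(n-1,\alpha)\le p-1)=\mathbb P(\operatorname{Bin}(n,\alpha)\le p-1)+\binom{n-1}{p-1}\alpha^p(1-\alpha)^{n-p}.$$
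This is at least $\Psi(\alpha,\dots,\alpha)$ when $\alpha\le\frac12$, which proves (2).

Put $\mu=(n-1)\alpha$ and $r=p-1$. If $r=0$, then (2) gives $S\le e^{-\mu}$. If $\mu\ge r\ge1$, Chernoff's bound gives $S\le e^{r-\mu}(\mu/r)^r$, which decreases in $\mu$. At $\mu=r(1+u+u^2/2)$ with $u=\sqrt{2t/r}$, this is at most $e^{-ru^2/2}=e^{-t}$. This proves (3).

In Kuchelmeister's model, choose coordinates in which $\beta^*$ points along the first axis. Then $Z=(V,G)$, where $G$ is standard Gaussian and independent of $V$, and $\mathbb P(V<0)=\sigma\le\frac12$. For every $\beta=(\beta_1,\beta')$,
$$\mathbb P(\langle\beta,Z\rangle\le0)\ge\mathbb P(\beta_1V\le0)\,\mathbb P(\langle\beta',G\rangle\le0)\ge\sigma/2.$$
Take $\alpha=\sigma/2$. For $t\ge1$, condition (1) gives
$$\mu-r\ge\Big(2+\frac1{2\sqrt2}\Big)\sqrt{nt}-\frac14\ge2\sqrt{nt}.$$
By (2) and Chernoff's bound, $S\le\exp\big(-(\mu-r)^2/(2\mu)\big)\le e^{-4t/\sigma}$. ∎

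## 4. Gaussian features

The reduction to intrinsic volumes is due to Candès and Sur [4]. The face-by-face computation for $d=1$ is due to Kuchelmeister [12]. Our additional step is to write the two angles at a face so that their product contains a Gram determinant, after which the average over the data factorises.

Let $\mathbf V$ be the matrix with rows $V_1,\dots,V_n$. Almost surely any $d$ of its rows are linearly independent. Put
$$C=\{\lambda\in[0,\infty)^n:\mathbf V^{\mathsf T}\lambda=0\}.$$
Let $\mathbf g=(g_i)$ be an independent standard Gaussian vector in $\mathbb R^n$, and let $\Pi$ be its Euclidean projection onto $C$. Let $K$ be the dimension of the face of $C$ whose relative interior contains $\Pi$.

We use two standard facts about a fixed polyhedral cone $C$ (see [1, 15]).

* *Crofton formula.* If $C$ is not a subspace, a uniform random subspace of codimension $q<n$ meets $C\setminus\{0\}$ with probability $2\,\mathbb P(K\in\{q+1,q+3,\dots\})$. This also holds trivially for $C=\{0\}$.
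* *Steiner formula.* Given $K$, the variable $|\Pi|^2$ has the $\chi^2_K$ law.

The data are nonseparable exactly when some nonzero $\lambda\in C$ satisfies $\sum_i\lambda_iG_i=0$. Our cone contains no line, so conditioning on $\mathbf V$ gives
$$1-S=2\,\mathbb P(K\in\{q+1,q+3,\dots\}).\tag{6}$$
By the Karush–Kuhn–Tucker conditions, the function $Q_n(t)=\sum_i(g_i-\langle t,V_i\rangle)_+^2$ attains its minimum, and every minimiser $\hat t$ satisfies
$$\Pi=(\mathbf g-\mathbf V\hat t)_+.\tag{7}$$

### Proof of Theorem 4

Fix $1\le j\le n-d$. We have $K=j$ exactly when the support of $\Pi$ has size $j+d$. Fix a set $J$ of this size, and put
$$\Gamma=\mathbf V_J^{\mathsf T}\mathbf V_J,\qquad t_J=\Gamma^{-1}\mathbf V_J^{\mathsf T}\mathbf g_J,\qquad\mathbf r=\mathbf g_J-\mathbf V_Jt_J.$$
By (7), the support is $J$ exactly when $\mathbf r>0$ and $g_i\le\langle t_J,V_i\rangle$ for all $i\notin J$.

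Condition on $\mathbf V$. The vectors $\mathbf r$, $t_J\sim\mathcal N(0,\Gamma^{-1})$ and $\mathbf g_{J^c}$ are independent. The second of the two events has probability
$$\frac{\sqrt{\det\Gamma}}{(2\pi)^{d/2}}\int_{\mathbb R^d}\prod_{i\in J}e^{-\langle t,V_i\rangle^2/2}\prod_{i\notin J}\Phi(\langle t,V_i\rangle)\,dt.\tag{8}$$

For the first event, consider the measure $\mathbb P(\mathbf g_J>0,\ \mathbf V_J^{\mathsf T}\mathbf g_J\in dz)$. Its Fourier transform is $\prod_{i\in J}\psi(\langle s,V_i\rangle)$. Its density is the $\mathcal N(0,\Gamma)$ density multiplied by $\mathbb P(\mathbf r+\mathbf V_J\Gamma^{-1}z>0)$.

Since $|J|>d$ and any $d$ rows are independent, no coordinate vector lies in the column space of $\mathbf V_J$. So each coordinate of $\mathbf r$ has positive variance, and the density is continuous. Fourier inversion at $z=0$ gives
$$\mathbb P(\mathbf r>0\mid\mathbf V)=\frac{\sqrt{\det\Gamma}}{(2\pi)^{d/2}}\int_{\mathbb R^d}\prod_{i\in J}\psi(\langle s,V_i\rangle)\,ds.\tag{9}$$

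We now justify the inversion and the use of Fubini's theorem below. We have $|\psi|\le\frac12$, and integration by parts gives $|\psi(u)|\le1/|u|$. So $\psi\in L^r$ for all $r>1$.

Let $\Delta$ and $\delta$ be the largest and smallest absolute $d\times d$ minors of $\mathbf V_J$. Pick $d+1$ of its rows and relabel them $0,\dots,d$, so that rows $1,\dots,d$ attain $\Delta$. Put $f_i(s)=|\psi(\langle s,V_i\rangle)|$. For small $\varepsilon>0$, take weights $\omega_0=1-d\varepsilon$ and $\omega_1=\dots=\omega_d=\varepsilon$. Hölder's inequality and linear changes of variables give
$$\int\prod_{i=0}^df_i\le\prod_{l=0}^d\Big(\int\prod_{i\ne l}f_i^{1/(1-\omega_i)}\Big)^{\omega_l}\le C_{d,\varepsilon}\,\Delta^{-1}(\Delta/\delta)^{d\varepsilon}.$$
Also $\det\Gamma\le\binom{j+d}{d}\Delta^2$. So the right side of (9), with absolute values inside the integral, is at most a constant times $(\Delta/\delta)^{d\varepsilon}$. This has finite mean for small $\varepsilon$, by (G) and the Cauchy–Schwarz inequality. The expression (8) has a positive integrand and is at most $1$.

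Multiplying (8) and (9) and averaging over $\mathbf V$ gives
$$\mathbb P(\operatorname{supp}\Pi=J)=\frac1{(2\pi)^d}\int_{\mathbb R^{2d}}\mathbb E\Big[\det\Gamma\prod_{i\in J}w_{s,t}(V_i)\Big]\,b(t)^{n-d-j}\,ds\,dt.$$
By the Cauchy–Binet formula, $\det\Gamma=\sum_{I\subset J,\,|I|=d}(\det\mathbf V_I)^2$. Expanding the determinants and using independence,
$$\mathbb E\Big[(\det\mathbf V_I)^2\prod_{i\in I}w_{s,t}(V_i)\Big]=d!\,\det M(s,t).$$
The remaining $j$ indices of $J$ contribute $a(s,t)^j$. Summing over $I$ and $J$ gives the coefficient
$$\binom n{j+d}\binom{j+d}d\,d!=\frac{n!}{j!\,(n-d-j)!}.$$
Substituting the resulting value of $\mathbb P(K=j)$ into (6) proves the theorem. ∎

### Proof of Theorem 5

We prove a central limit theorem for $|\Pi|^2$ and transfer it to $K$ by the Steiner formula. This transfer was used for deterministic cones by Goldstein, Nourdin and Peccati [8]; see also Kabluchko [10]. Here the randomness of the cone also contributes to the variance.

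The function $t\mapsto\mathbb E(g-\langle t,V\rangle)_+^2$ has the positive definite Hessian $2\,\mathbb E[\Phi(-\langle t,V\rangle)VV^{\mathsf T}]$, and it tends to infinity along every ray. So $t_*$ exists, is unique, and satisfies $\mathbb E[RV]=0$. Moreover $0<h\le\frac12$, so $v>0$.

By the law of large numbers and convexity, $Q_n/n$ converges almost surely to this function, uniformly on compact sets. Hence $\hat t\to t_*$. The gradient $\nabla Q_n(t_*)$ is a sum of centred i.i.d. vectors of finite variance. By convexity,
$$0\le Q_n(t_*)-Q_n(\hat t)\le|\nabla Q_n(t_*)|\,|\hat t-t_*|=o_{\mathbb P}(\sqrt n).$$
By (7), $W:=|\Pi|^2=Q_n(\hat t)$. Therefore
$$\frac{W-nh}{\sqrt n}\Rightarrow\mathcal N\big(0,\operatorname{Var}(R^2)\big).$$

Gaussian integration by parts and $\mathbb E[UR]=0$ give
$$\mathbb ER^4=\mathbb E[(g-U)R^3]=3h-\mathbb E[UR^3],$$
$$\mathbb E[UR^3]=\mathbb E[U(g-U)R^2]=-\mathbb E[U^2R^2].$$
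So $\operatorname{Var}(R^2)=v+2h$.

The Steiner formula gives $\mathbb E(W-K)^2=2\,\mathbb EK\le2n$, so $K/n\to h$ in probability. Let $\chi$ be the characteristic function of $g^2-1$. The Steiner formula also gives
$$\mathbb E\,e^{\mathrm iu(W-nh)/\sqrt n}=\mathbb E\Big[e^{\mathrm iu(K-nh)/\sqrt n}\,\chi(u/\sqrt n)^K\Big].$$
The last factor has modulus at most one and tends to $e^{-hu^2}$ in probability. By Lévy's continuity theorem,
$$\frac{K-nh}{\sqrt n}\Rightarrow\mathcal N(0,v).$$

Finally, write $S=S_q$, which is nondecreasing in $q$. The law of $K$ does not depend on $q$, and (6) gives $S_q+S_{q+1}=2\,\mathbb P(K\le q)$. Hence
$$\mathbb P(K\le q-1)\le S_q\le\mathbb P(K\le q).$$
The limiting distribution function is continuous, so the distribution functions converge uniformly. Since $p-q=d$ is fixed, the theorem follows. ∎

The function $\psi(u)=e^{-u^2/2}\Phi(\mathrm iu)$ in Theorem 4 involves the normal distribution function at imaginary arguments. Its use for such probabilities goes back to Kabluchko and Zaporozhets [11] and is followed in [12].

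## References

1. D. Amelunxen, M. Lotz. Intrinsic volumes of polyhedral cones: a combinatorial perspective. *Discrete Comput. Geom.* 58 (2017).
2. P. V. M. Blagojević, R. N. Karasev, B. Zsigri. Cone and constrained colorful Carathéodory theorems. arXiv:2607.06172.
3. D. Bulavka, A. Goodarzi, M. Tancer. Optimal bounds for the colorful fractional Helly theorem. arXiv:2010.15765.
4. E. J. Candès, P. Sur. The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression. *Ann. Statist.* 48 (2020).
5. H. Chardon, M. Lerasle, J. Mourtada. Finite-sample performance of the maximum likelihood estimator in logistic regression. arXiv:2411.02137.
6. T. M. Cover. Geometrical and statistical properties of systems of linear inequalities with applications in pattern recognition. *IEEE Trans. Electron. Comput.* 14 (1965).
7. A. Deza, S. Huang, T. Stephen, T. Terlaky. Colourful simplicial depth. *Discrete Comput. Geom.* 35 (2006).
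8. L. Goldstein, I. Nourdin, G. Peccati. Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula. *Ann. Appl. Probab.* 27 (2017).
9. S. Hayakawa, T. Lyons, H. Oberhauser. Estimating the probability that a given vector is in the convex hull of a random sample. *Probab. Theory Related Fields* 185 (2023).
10. Z. Kabluchko. Central limit theorems for conic intrinsic volumes and Wiener chaos analysis of convex cones. arXiv:2611.39126.
11. Z. Kabluchko, D. Zaporozhets. Absorption probabilities for Gaussian polytopes and regular spherical simplices. *Adv. Appl. Probab.* 52 (2020).
12. F. Kuchelmeister. On the probability of linear separability through intrinsic volumes. arXiv:2404.12889.
13. S. A. Papadakis, V. Petrotou. The characteristic 2 anisotropicity of simplicial spheres. arXiv:2012.09815.
14. P. Sarrabezolles. The colourful simplicial depth conjecture. *J. Combin. Theory Ser. A* 130 (2015).
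15. R. Schneider. *Convex Cones: Geometry and Probability.* Springer, 2022.
16. U. Wagner. *On k-Sets and Applications.* PhD thesis, ETH Zürich, 2003.
17. J. G. Wendel. A problem in geometric probability. *Math. Scand.* 11 (1962).
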